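# A short entropy proof that circle maps with a break need not be $C^{2-\nu}$ conjugate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk, Khanin and Kudryashov proved that a circle homeomorphism with one break of size $c\neq1$, irrational rotation number and negative Schwarzian derivative is not $C^{1+\alpha}$ conjugate to its linear fractional model when $\alpha>1-\nu(c)$. We give a short proof that uses no renormalization, dynamical partitions or continued fractions. Its only dynamical input is Denjoy's theorem. The proof gives an explicit $\nu(c)$, and a small modification shows that one can take $\nu(c)\to1$ as $|\ln c|\to\infty$.

## 1. Introduction

We identify maps of $\mathbb T=\mathbb R/\mathbb Z$ with their lifts. For $c>0$, $c\ne1$, let $B^3(p,c)$ be the class of circle homeomorphisms $f$ that are $C^3$ with $f'>0$ away from the point $p$, and for which the limits $f'(p\pm0)$ exist, are positive, and satisfy $f'(p-0)/f'(p+0)=c$. Such a map is *linear fractional* if its restriction to $[p,p+1]$ is. The Schwarzian derivative is $Sf=f'''/f'-\frac32(f''/f')^2$.

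We use the binary entropy function in the form
$$
\eta(u)=-\theta\log_2\theta-(1-\theta)\log_2(1-\theta),\qquad \theta=\frac1{1+e^{u}} .
$$
It is even, and on $[0,\infty)$ it decreases strictly from $1$ to $0$. Put
$$
\kappa=1-\sqrt{\min(c,1/c)},\qquad \nu(c)=\frac{1-\eta(\kappa/4)}{2}\in(0,1).
$$

**Theorem 1.** *Let $f,g\in B^3(p,c)$ have the same irrational rotation number $\rho$. Suppose that $g$ is linear fractional, and that $Sf\le 0$ and $Sf\not\equiv0$ on $\mathbb T\setminus\{p\}$. If $f$ and $g$ are $C^{1+\alpha}$ conjugate, $0<\alpha\le1$, then $\alpha\le1-\nu(c)$.*

### Previous work

For almost every rotation number, sufficiently smooth maps with the same rotation number and break size are $C^1$ conjugate [8]. For certain rotation numbers of unbounded type, the conjugacy can fail to be $C^{1+\alpha}$ for every $\alpha>0$ [7, 12]. Kocić [10] showed that this happens for almost every rotation number.

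The result covering all irrational rotation numbers, including those of bounded type, is the main theorem of Goncharuk, Khanin and Kudryashov [3, Theorem 2]. It is Theorem 1 under the hypothesis $Sf<0$, with a constant $\nu(c)\in(0,1)$ that is not computed. To my knowledge, theirs is the only previous proof.

Their proof combines a cross-ratio estimate with bounds on the longest and shortest intervals of the dynamical partitions. These bounds make up most of the work. They are derived from the convergence of renormalizations to a family of linear fractional maps [9, 13], through twelve lemmas that treat large and bounded partial quotients separately.

### What is new

We keep the cross-ratio distortion used in [3], and reprove the elementary facts about it that we need. We replace all the geometry of dynamical partitions by averaging over the invariant measure, which gives two bounds for one entropy.

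* **Upper bound.** The logarithm of the ratio of two adjacent intervals moves monotonically under $g$, except when the intervals meet the break. It therefore cannot be concentrated near $0$. This causes a definite loss of entropy at every small scale, whatever the rotation number.
* **Lower bound.** Averaging the cross-ratio estimate bounds the entropy below in terms of $\alpha$. Not even Denjoy's inequality is needed for this step.

The explicit constant and the weaker hypothesis on $Sf$ are by-products. So is the following bound, which is not needed for Theorem 1.

**Theorem 2.** *Under the hypotheses of Theorem 1, with $R=\frac14|\ln c|$,*
$$
\alpha\le\frac1R\int_0^R\eta(r)\,dr<\min\Bigl(1,\frac{10}{|\ln c|}\Bigr).
$$

Adding up entropy over dyadic scales is a standard device in dimension theory; see, for example, [6]. Our upper bound is a quantitative counterpart of the theorem of Dzhalilov and Khanin [2] that the invariant measure of a map with a break is singular. We use no result from these papers.

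### Quoted results

Besides calculus and Jensen's inequality, we use two classical theorems.

* **Denjoy's theorem** ([1]; for maps with breaks, [5, Chapter VI]). An orientation-preserving piecewise $C^1$ circle homeomorphism $g$, with $\ln g'$ of bounded variation and irrational rotation number $\rho$, is conjugate to the rotation by $\rho$ through an orientation-preserving homeomorphism.
* **Dirichlet's theorem** [4, Chapter XI]. For irrational $\rho$ there are infinitely many reduced fractions $n/q$ with $|\rho-n/q|<1/q^2$.

## 2. Reduction to two estimates

Translate the coordinate so that $p=0$. By Denjoy's theorem there is an increasing homeomorphism $\psi$ of $\mathbb R$ with
$$
\psi(0)=0,\qquad \psi(t+1)=\psi(t)+1,\qquad g(\psi(t))=\psi(t+\rho).
$$
For $\delta>0$ put
$$
J_\delta(t)=[\psi(t),\psi(t+\delta)],\qquad \ell_\delta(t)=|J_\delta(t)| .
$$
Then $g(J_\delta(t))=J_\delta(t+\rho)$. The function $\ell_\delta$ is positive, continuous and $1$-periodic, and it tends to $0$ uniformly as $\delta\to0$. Moreover,
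$$
\int_0^1\ell_\delta\,dt=\int_1^{1+\delta}\psi\,dt-\int_0^\delta\psi\,dt=\delta. \tag{1}
$$
So $dP_\delta=\delta^{-1}\ell_\delta\,dt$ is a probability measure on $\mathbb T$. Define the entropy at scale $\delta$ by
$$
H(\delta)=-\int_{\mathbb T}\log_2\ell_\delta\;dP_\delta .
$$

**Proposition A.** *As $\delta\to0$, we have $H(\delta)-H(2\delta)\le1-\nu(c)+o(1)$.*

**Proposition B.** *If $f$ and $g$ are $C^{1+\alpha}$ conjugate, then there is a constant $C$ such that $\int\ell_\delta\,dP_\delta\le C\delta^\alpha$ along a sequence $\delta\to0$.*

**Proof of Theorem 1.** Fix $\varepsilon>0$. By Proposition A there is $\delta_0>0$ such that $H(\delta)\le H(2\delta)+1-\nu(c)+\varepsilon$ for $\delta\le\delta_0$. Double $\delta$ until it lands in $[\delta_0,2\delta_0]$, where the continuous function $H$ is bounded. This gives
$$
H(\delta)\le(1-\nu(c)+\varepsilon)\log_2(1/\delta)+O(1).
$$
Along the sequence of Proposition B, Jensen's inequality gives
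$$
H(\delta)\ge-\log_2\int\ell_\delta\,dP_\delta\ge\alpha\log_2(1/\delta)-\log_2C .
$$
Hence $\alpha\le1-\nu(c)+\varepsilon$ for every $\varepsilon>0$. ∎

## 3. Proof of Proposition A

This section concerns $g$ alone. Let $\delta<1/2$, and put
$$
a(t)=\ell_\delta(t),\qquad b(t)=\ell_\delta(t+\delta),\qquad L=a+b=\ell_{2\delta},\qquad u=\pm\ln\frac ba,
$$
where $\pm$ is the sign of $c-1$.

**Step 1: the entropy increment.** Since $b$ is a translate of $a$, the functions $a\log_2a$ and $b\log_2b$ have the same integral. Therefore
$$
H(\delta)-H(2\delta)=\frac1{2\delta}\int_0^1\bigl(L\log_2L-a\log_2a-b\log_2b\bigr)\,dt=\int\eta(u)\,dP_{2\delta}. \tag{2}
$$

**Step 2: $u$ increases along orbits, except at the break.** The conditions $g(1)=g(0)+1$ and $g'(1-0)/g'(0+0)=c$ determine the linear fractional map $g$ up to an additive constant. Explicitly, with $D(x)=x+\sqrt c\,(1-x)$, we have on $[0,1]$
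$$
g(x)=g(0)+\frac{x}{D(x)},\qquad \frac{g(y)-g(x)}{y-x}=\frac{\sqrt c}{D(x)D(y)} . \tag{3}
$$
Let $0\le t\le1-2\delta$. The points $x=\psi(t)$, $y=\psi(t+\delta)$ and $z=\psi(t+2\delta)$ lie in $[0,1]$. By (3), applying $g$ multiplies the ratio $b/a=(z-y)/(y-x)$ by $D(x)/D(z)$. Since $D\le\max(1,\sqrt c)$, we obtain
$$
u(t+\rho)-u(t)=\int_{x}^{z}\frac{|\sqrt c-1|}{D(w)}\,dw\ \ge\ \kappa L(t)\qquad(0\le t\le1-2\delta). \tag{4}
$$

**Step 3: $u$ is not concentrated near $0$.** Fix $r>0$, and let $\omega=\max L$, which tends to $0$ with $\delta$. Let $U$ be $u$ truncated to the range $[-r,\,r+\kappa\omega]$:
$$
U=\min\bigl(\max(u,-r),\ r+\kappa\omega\bigr).
$$
Put $E=\{t\in[0,1-2\delta]:|u(t)|\le r\}$. Then
$$
U(t+\rho)-U(t)\ \ge\
\begin{cases}
\kappa L(t), & t\in E,\\
0, & t\in[0,1-2\delta]\setminus E,\\
-(2r+\kappa\omega), & t\in(1-2\delta,1).
\end{cases}
$$
The first two lines follow from (4), and the third from the range of $U$. Since $U$ is periodic, the left side has integral zero over $[0,1]$. Hence
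$$
\kappa\int_EL\,dt\le2\delta\,(2r+\kappa\omega),
$$
that is, $P_{2\delta}(E)\le2r/\kappa+\omega$. The arc $(1-2\delta,1)$ has $P_{2\delta}$-measure at most $\omega$, so
$$
P_{2\delta}\{|u|\le r\}\le\frac{2r}{\kappa}+2\omega. \tag{5}
$$

Take $r=\kappa/4$. We have $\eta(u)\le1$ everywhere, and $\eta(u)\le\eta(\kappa/4)=1-2\nu(c)$ on the set $\{|u|>r\}$. By (5), this set has measure at least $\frac12-2\omega$. So (2) is at most $1-\nu(c)+o(1)$. ∎

## 4. Proof of Proposition B

In this section, positive constants such as $C$ and $s$ may depend on the maps and the conjugacy, but not on $\delta$, $t$ or the interval $J$.

**Step 0: the conjugacy.** Let $h$ be a $C^{1+\alpha}$ homeomorphism conjugating one of the two maps to the other. It preserves orientation, because $\rho\not\equiv-\rho \pmod 1$. By the chain rule for right derivatives, the zero set of $h'$ is a proper closed invariant subset of the circle. All orbits are dense by Denjoy's theorem, so this set is empty.

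Thus $h^{-1}$ is also $C^{1+\alpha}$, and $h$ sends break point to break point. Replacing $h$ by its inverse if necessary and choosing lifts, we may assume
$$
h\circ g=f\circ h,\qquad h(0)=0.
$$

**Step 1: cross-ratio distortion.** If $\varphi$ is $C^1$ on $J=[x,y]$ with $\varphi'>0$, put, as in [3],
$$
\xi_\varphi(J)=\ln\varphi'(x)+\ln\varphi'(y)-2\ln\frac{\varphi(y)-\varphi(x)}{y-x},
$$
with one-sided derivatives at the endpoints. The chain rule gives $\xi_{\varphi_1\circ\varphi_2}(J)=\xi_{\varphi_1}(\varphi_2J)+\xi_{\varphi_2}(J)$. Since $\ln h'$ is $\alpha$-Hölder, the mean value theorem gives
$$
|\xi_h(J)|\le C|J|^\alpha. \tag{6}
$$

Call $J$ *unbroken* if its interior contains no integer. For unbroken $J$, formula (3) gives $\xi_g(J)=0$.

To estimate $\xi_f(J)$ for unbroken $J$, we use a classical convexity argument (cf. [11]). The function $v=(f')^{-1/2}$ satisfies $v''=-\frac12\,v\,Sf\ge0$ inside $J$. Let $w$ be the affine function that agrees with $v$ at $x$ and $y$, so that $w\ge v$ on $J$. Since $\int_Jw^{-2}=|J|\sqrt{f'(x)f'(y)}$ and $\int_Jv^{-2}=|fJ|$,
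$$
\xi_f(J)=2\ln\frac{\int_Jw^{-2}}{\int_Jv^{-2}}\le0 .
$$

Fix a nondegenerate compact interval $K\subset(0,1)$ on which $Sf<0$. On $K$, both $v$ and $v''$ lie between positive constants. So for $J\subset K$,
$$
v(z)^{-2}-w(z)^{-2}\ge\mathrm{const}\cdot(z-x)(y-z)\qquad(z\in J).
$$
The two integrals, each comparable to $|J|$, then differ by at least $\mathrm{const}\cdot|J|^3$. Hence $\xi_f(J)\le-\mathrm{const}\cdot|J|^2$ for $J\subset K$.

Now apply the chain rule to $h\circ g=f\circ h$. Since $h'$ is bounded below, there is $s>0$ such that every unbroken $J$ satisfies
$$
\xi_h(J)-\xi_h(gJ)=-\xi_f(hJ)\ \ge\
\begin{cases}
s|J|^2 & \text{if } hJ\subset K+\mathbb Z,\\
0 & \text{otherwise.}
\end{cases} \tag{7}
$$
Fix a nonempty open arc $T\subset\mathbb T$ such that $h(J_\delta(t))\subset K+\mathbb Z$ for all $t\in T$ and all small $\delta$.

**Step 2: telescoping.** Take a reduced fraction $n/q$ with $|\rho-n/q|<1/q^2$ and $q$ large. Put $\delta=1/q$ and fix $t$.

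For $0\le k<q$, the interior of $g^kJ_\delta(t)=J_\delta(t+k\rho)$ contains at most one integer. If it contains one, then $t+k\rho\in(-1/q,0)$ modulo $1$, so $t+kn/q\in(-2/q,1/q)$ modulo $1$. The $q$ points $t+kn/q$ are equally spaced on $\mathbb T$, so this happens for at most three values of $k$.

We can therefore cut $J_\delta(t)$ into at most four intervals $I$, for each of which $I,gI,\dots,g^{q-1}I$ are all unbroken. Summing (7) along these iterates and using (6), we get
$$
s\sum_{k=0}^{q-1}\mathbf 1_T(t+k\rho)\,|g^kI|^2\le\xi_h(I)-\xi_h(g^qI)\le C\bigl(\ell_\delta(t)^\alpha+\ell_\delta(t+q\rho)^\alpha\bigr).
$$
Sum over the pieces $I$. Since $\ell_\delta(t+k\rho)^2\le4\sum_I|g^kI|^2$, we obtain, with a new constant,
$$
\sum_{k=0}^{q-1}\mathbf 1_T(t+k\rho)\,\ell_\delta(t+k\rho)^2\le C\bigl(\ell_\delta(t)^\alpha+\ell_\delta(t+q\rho)^\alpha\bigr). \tag{8}
$$

**Step 3: averaging.** Integrate (8) over $t\in\mathbb T$. Translation invariance, Jensen's inequality and (1) give
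$$
\frac1\delta\int_T\ell_\delta^2\,dt\le2C\int_{\mathbb T}\ell_\delta^\alpha\,dt\le2C\delta^\alpha .
$$
Finitely many of the arcs $T+j\rho$, $j\ge0$, cover $\mathbb T$, and $\ell_\delta(t+j\rho)\le(\sup g')^j\,\ell_\delta(t)$. So the same bound, with a larger constant, holds for $\delta^{-1}\int_{\mathbb T}\ell_\delta^2\,dt=\int\ell_\delta\,dP_\delta$. ∎

This completes the proof of Theorem 1.

## 5. The sharper exponent: proof of Theorem 2

We measure length so that (4) becomes an equality. Let $m$ be the $1$-periodic measure on $\mathbb R$ whose density on $[0,1]$ is
$$
\frac{|\sqrt c-1|}{2R\,D(x)} .
$$
Then $m([0,1])=1$. Put $\tilde\ell_\delta(t)=m(J_\delta(t))$. As in (1), $\int_0^1\tilde\ell_\delta\,dt=\delta$. Define $\tilde P_\delta$, $\tilde H$, $\tilde u$ and $\tilde\omega$ as before, with $\tilde\ell$ in place of $\ell$.

The ratio $\tilde\ell_\delta/\ell_\delta$ lies between positive constants, so Proposition B also holds for $\tilde\ell_\delta$ and $\tilde P_\delta$.

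For the original function $u$, formula (4) reads
$$
u(t+\rho)-u(t)=2R\,\tilde\ell_{2\delta}(t)\qquad(0\le t\le1-2\delta).
$$
Step 3 of Section 3, with $2R$ and $\tilde\ell_{2\delta}$ in place of $\kappa$ and $L$, therefore gives
$$
\tilde P_{2\delta}\{|u|\le r\}\le\min(1,r/R)+2\tilde\omega\qquad\text{for all }r>0 .
$$

The density of $m$ is continuous and positive on $[0,1]$, so $\tilde u-u\to0$ uniformly on $[0,1-2\delta]$ as $\delta\to0$. The remaining arc has $\tilde P_{2\delta}$-measure at most $\tilde\omega=o(1)$. Since $\eta$ is bounded and uniformly continuous, the analogue of (2) yields
$$
\begin{aligned}
\tilde H(\delta)-\tilde H(2\delta)&=\int\eta(\tilde u)\,d\tilde P_{2\delta}=\int\eta(u)\,d\tilde P_{2\delta}+o(1)\\
&=\int_0^\infty\tilde P_{2\delta}\{|u|\le r\}\,\bigl(-\eta'(r)\bigr)\,dr+o(1)\\
&\le\int_0^\infty\min(1,r/R)\,\bigl(-\eta'(r)\bigr)\,dr+o(1)=\frac1R\int_0^R\eta(r)\,dr+o(1).
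\end{aligned}
$$
The argument of Section 2 now gives $\alpha\le\frac1R\int_0^R\eta$.

This average is less than $1$, because $\eta<1$ on $(0,\infty)$. It is less than $5/(2R)=10/|\ln c|$, because
$$
\int_0^\infty\eta(r)\,dr=\frac1{\ln2}\int_0^\infty\Bigl(\ln(1+e^{-r})+\frac r{1+e^r}\Bigr)\,dr=\frac{\pi^2}{6\ln2}<\frac52 .
$$
This proves Theorem 2. ∎
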